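\documentclass[prd,aps,nofootinbib,amsmath,amssymb,floatfix]{revtex4}
\usepackage{bm}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cJ}{\mathcal{J}}

\begin{document}

\title{$s$- and $p$-wave baryon nonleptonic decay amplitudes to order $\bm{m_s^{3/2}}$\\ in large-$\bm{N_c}$ chiral perturbation theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Both partial waves of the $|\Delta I|=1/2$ nonleptonic decays of spin-1/2 baryons are computed through relative order $m_s^{3/2}$, one chiral order beyond the existing calculations. The amplitudes are given in closed operator form for any number of colors $N_c$, with all operators of the $1/N_c$ expansion and the full dependence on the decuplet-octet mass difference. The new terms survive at large $N_c$, whereas the known chiral logarithms are suppressed by $1/N_c$. One of them, proportional to $m_K^3$, comes from the weak meson vertex, which had been assigned to a higher order. The logarithms drop out of the relations between the two waves once physical masses and axial couplings are used. The first nonanalytic corrections to these relations come from a kaon rescattering graph and a box graph and contain no new parameters. They are numerically large, but do not by themselves reconcile the two waves with the data.
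\end{abstract}

\maketitle

\section{Introduction}

Heavy baryon chiral perturbation theory and the $1/N_c$ expansion of QCD \cite{thooft,djm95} can be merged into one effective theory \cite{jen96}, in which a meson loop is a product of spin-flavor operators and a loop integral. In the sum of the graphs the operators assemble into commutators, and the cancellations between octet and decuplet states become explicit \cite{fmhjm}. Reference \cite{fm19} applied this formalism to the $s$-wave amplitude of hyperon nonleptonic decays. The chiral logarithms were obtained for $N_c=3$, including the decuplet-octet mass difference $\Delta$. The $p$ wave was left open, together with the question of whether the same weak couplings can describe it.

Current algebra relates both waves to the weak matrix elements between single baryons \cite{ca}, and it has long been known that the matrix elements which fit one wave fail for the other. The corrections of order $m_s\ln m_s$ were computed in Refs.~\cite{bij,jen92,abd}, and the counterterms of order $m_s$ were added in Ref.~\cite{b99}. The most recent analysis \cite{sal} is covariant, includes the decuplet, and estimates the counterterms from resonance exchange, following Refs.~\cite{ley,b99r}. Its stated accuracy is also $\mathcal{O}(m_K^2)$. The $|\Delta I|=3/2$ amplitudes have been treated covariantly in Ref.~\cite{xu}.

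Only parts of the next order, $m_s^{3/2}$, have been considered. The covariant integrals of Ref.~\cite{sal} contain some recoil and mass-splitting effects implicitly. The octet box graph appears among the diagrams of Ref.~\cite{b99}, whose amplitudes are truncated at second order. Reference \cite{abd} kept the $m_K^3$ terms in the baryon masses and omitted the others, expecting them to be small. Loops with the weak meson vertex were counted as $\mathcal{O}(m_K^4)$ in Refs.~\cite{jen92,abd,sal} and were dropped in Ref.~\cite{fm19}.

In this paper the order $m_s^{3/2}$ is completed for both waves and for arbitrary $N_c$. The main result is Eq.~(\ref{eq:total}). The new terms turn out to be the leading nonanalytic corrections at large $N_c$, as is the case for the baryon masses \cite{jen96}. Moreover, the weak meson vertex already contributes at this order.

The material is arranged as follows. Section \ref{sec:form} fixes the notation and the power counting. In Sec.~\ref{sec:ward} a Ward identity is used to list all contributions, which are evaluated in Sec.~\ref{sec:loop}. Their dependence on $N_c$ is established in Sec.~\ref{sec:nc}. Section \ref{sec:num} contains a comparison with the data, and Sec.~\ref{sec:fin} the conclusions. The operator reductions for $N_c=3$ are given in the Appendix.

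\section{\label{sec:form}The combined chiral and $1/N_c$ expansions}

The ground-state baryons form the symmetric $N_c$-quark representation of $SU(6)$, with generators $J^j$, $T^a$ and $G^{ja}$ \cite{djm95}. Let $t^a=\lambda^a/2$. The symbol $E_{kl}$ denotes both a $3\times3$ matrix unit and the quark operator $q^\dagger E_{kl}q$, and $\cG^j_{kl}=q^\dagger\sigma^jE_{kl}q$. The mass operator is $M_0+\delta M$, where $M_0$ is a function of $J^2$ and $\delta M$ is linear in $m_s$. The axial current is $A^{ja}=a_1G^{ja}+\ldots$, and a meson $\phi^a$ couples through $\nabla^j\phi^aA^{ja}/f$, with $f\simeq93$ MeV. For $N_c=3$ this current is described by the usual couplings $D$, $F$, $\cC$ and $\mathcal{H}$. Isospin symmetry is assumed and the $\eta'$ is treated as heavy.

The weak Hamiltonian is taken to transform as $(\mathbf{8}_L,\mathbf{1}_R)$. Its lowest-order baryon operator is \cite{djm95,fm19}
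\begin{equation}
H=h_1T^u+\frac{h_2}{N_c}\{J^r,G^{ru}\}+\frac{h_3}{N_c^2}\{J^2,T^u\}+\ldots,\qquad T^u=E_{23}.
\end{equation}
None of these expansions needs to be truncated. For $N_c=3$, $H$ acts on the octet matrix $B$ as $-h_D\{E_{23},B\}-h_F[E_{23},B]$ and on the decuplet as $h_CE_{23}/3$. The relation $h_C=-3(h_D+h_F)$ of Ref.~\cite{fm19} corresponds to $h_3=0$ and is not imposed before Sec.~\ref{sec:num}. With $U=\exp(i\phi^aT^a/f)$, chiral symmetry fixes the meson couplings of $H$ and of the axial charge density,
\begin{align}
U^\dagger HU&=H-\frac{i}{f}\phi^a[T^a,H]-\frac{1}{2f^2}\phi^a\phi^b[T^a,[T^b,H]]+\ldots,\label{eq:hphi}\\
\cJ^{0c}&=\frac12\left(UT^cU^\dagger-U^\dagger T^cU\right)=\frac{i}{f}\phi^a[T^a,T^c]+\ldots.\label{eq:jphi}
\end{align}

Three further weak terms are required \cite{b99}. The first is the most general $SU(3)$-covariant weak correction $C^{\mu a}$ to the axial current, which also enters the one-meson vertex through $A^{ja}\to A^{ja}+C^{ja}$. The second is the most general symmetry-breaking correction $H_{\rm SB}$ to $H$, linear in $m_s$. The third is the meson operator
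\begin{equation}
\mathcal{L}_\pi=h_\pi\frac{f^2}{4}\mathrm{Tr}\left(E_{23}\,\partial_\mu\Sigma\,\partial^\mu\Sigma^\dagger\right),\qquad \Sigma=e^{2i\phi^at^a/f},\qquad |h_\pi|=3.2\times10^{-7}.\label{eq:lpi}
\end{equation}
The weak mass term is removed by a chiral rotation \cite{ber}. Subleading baryon operators with extra time derivatives are removed with the equations of motion, which only redefines the constants already introduced. Terms that depend on the baryon velocity are fixed by Lorentz invariance \cite{lm}.

Let $p\sim m_K$, so that $m_s\sim\delta M\sim p^2$. The decay is kinematically allowed only if $m_\pi<M_i-M_f$. The counting for a physical decay with pion momentum $k$ is therefore
\begin{equation}
m_K,\ m_\eta=\mathcal{O}(p),\qquad m_\pi,\ k^\mu,\ \delta M=\mathcal{O}(p^2),\qquad \Delta\lesssim p.\label{eq:count}
\end{equation}
Loops with pions of momentum $\mathcal{O}(p^2)$ are of relative order $p^4$. In all other loops the pion mass enters through $m_\pi^2=\mathcal{O}(p^4)$. Thus $m_\pi=0$ and $m_\eta^2=4m_K^2/3$ may be used in the loops. These approximations are customary \cite{bij,jen92}, and with Eq.~(\ref{eq:count}) they are exact through $\mathcal{O}(p^3)$. Logarithms are suppressed in all order estimates.

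\section{\label{sec:ward}Decay amplitudes and the chiral Ward identity}

In the rest frame of the decaying baryon, the amplitude for $B_i\to B_f+\pi$ is written, up to a phase, as
\begin{equation}
\frac{1}{\sqrt2f_\pi}\left(S+P\,\bm{\sigma}\cdot\mathbf{p}_f\right),\qquad \mathbf{p}_f=-\mathbf{k}.
\end{equation}
In units of $\sqrt2f_\pi G_Fm_{\pi^+}^2$ the conventional amplitudes are $s=S$ and $p=|\mathbf{k}|P$, so that a positive asymmetry $\alpha$ means positive helicity of the final baryon.\footnote{Reference \cite{abd} has the same tree-level $S$ and $P$ but uses the opposite sign between $P$ and $p$. The sign matters in Sec.~\ref{sec:num} and can be checked as follows. If $H$ merely rotates $s$ into $d$, Eq.~(\ref{eq:ward}) is the divergence of the right-handed current, and a quark-like final fermion must have mainly positive helicity.} It suffices to consider charged pions, for which $T^c=E_{21}$ ($\pi^+$) or $T^c=E_{12}$ ($\pi^-$).

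Consider the correlator of the isovector axial current with the weak Hamiltonian. For $m_u=m_d=0$ its divergence is the equal-time commutator with the axial charge. Since the weak Hamiltonian is a right-handed singlet, this equals minus the commutator with $T^c$. The pion pole of the correlator supplies the decay amplitude, and one obtains the soft-pion formula \cite{ca} with its remainder,
\begin{equation}
S+P\,\bm{\sigma}\cdot\mathbf{p}_f=\langle B_f|\,[T^c,W]+k_\mu\bar\cJ^{\mu c}\,|B_i\rangle.\label{eq:ward}
\end{equation}
Here $W$ is the matrix of the weak Hamiltonian between physical baryons, and $\bar\cJ^{\mu c}$ is the axial current at first order in the weak interaction, without the pion pole. Nonzero $m_u$ and $m_d$ add the pion-irreducible matrix element of the pseudoscalar density, which is $\mathcal{O}(m_\pi^2)=\mathcal{O}(p^4)$.

A baryon-irreducible graph with $L$ loops has chiral dimension \cite{wein}
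\begin{equation}
\mathcal{D}=2L+d_W+\sum_{\rm baryon}(d-1)+\sum_{\rm meson}(d-2).\label{eq:dim}
\end{equation}
The sums run over the strong vertices, of order $d$. The weak vertex has $d_W=0$ for $H$, $d_W=1$ for $C^\mu$ and $h_\pi$, and $d_W=2$ for $H_{\rm SB}$. Such a graph contributes to $W$ at order $p^{\mathcal D}$. If it contains the current, which counts as one derivative, it contributes to Eq.~(\ref{eq:ward}) at order $p^{\mathcal D+1}$, because $k=\mathcal{O}(p^2)$. Two-loop irreducible graphs are therefore not needed.

The one-meson vertices in Eqs.~(\ref{eq:hphi}) and (\ref{eq:jphi}) are $s$-wave vertices, whereas $A^{ja}$ and $C^{ja}$ are $p$-wave vertices. For a static baryon the angular integration requires both ends of a meson line to be of the same type. This leaves the following contributions.

(1) \emph{The matrix $W$, with $\mathcal D\le3$.} At $\mathcal D=2$ there are $H_{\rm SB}$, the tadpole from Eq.~(\ref{eq:hphi}), and the loop with two $p$-wave vertices. At $\mathcal D=3$ the latter loop occurs with an insertion of $\delta M$, with a recoil correction, with $A^{ja}$ replaced by $C^{ja}$, or with $h_\pi$ on the meson line. Tadpoles with a single derivative vanish at zero momentum transfer. A strong two-meson vertex of order $p^2$ can join the weak vertex only at two loops. The dependence of $W$ on $\mathbf{k}$, including its parity-odd part, starts at order $p^4$.

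(2) \emph{Irreducible graphs with the current, with $\mathcal D\le2$.} At tree level there is $C^{\mu c}$. There is also a kaon pole from $h_\pi$, but its divergence is proportional to $k^2=m_\pi^2$ and is of order $p^4$. At one loop the meson line must span both the current and the weak vertex. Either it joins the two $s$-wave vertices (rescattering graph), or it joins two $p$-wave vertices that enclose $H$ and $A^{ic}$ (box graph).

(3) \emph{Baryon pole graphs.} These are of order $k/\delta M=\mathcal{O}(1)$, and are expressed below through physical quantities.

\section{\label{sec:loop}One-loop corrections to the $s$- and $p$-wave amplitudes}

\subsection{Loops with two $p$-wave vertices}

With $\omega=(\mathbf{l}^2+m_a^2)^{1/2}$ and $n\to3$ space dimensions, define
\begin{equation}
d\nu_a=\frac{1}{f^2}\frac{d^nl}{(2\pi)^n2\omega}\frac{\mathbf{l}^2}{n},\qquad I_a(x)=\int\frac{d\nu_a}{\omega+x}.
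\end{equation}
This is the integral $I_{\rm b}$ of Ref.~\cite{fm19}. Apart from polynomial terms proportional to $xm_a^2$ and $x^3$,
\begin{equation}
24\pi^2f^2I_a(x)=2(m_a^2-x^2)^{3/2}\arccos\frac{x}{m_a}+x\left(x^2-\frac32m_a^2\right)\ln\frac{m_a^2}{\mu^2},
\end{equation}
continued analytically for $x>m_a$. In particular,
\begin{equation}
I_a(0)=\frac{m_a^3}{24\pi f^2},\qquad I_a'(0)=-\ell_a\equiv-\frac{m_a^2}{16\pi^2f^2}\ln\frac{m_a^2}{\mu^2},\qquad I_a''(0)=-\frac{m_a}{8\pi f^2}.
\end{equation}

All insertions on the baryon line are generated by the perturbation $V(t)=\delta M+\eta(t)H+\epsilon_i(t)A^{ic}$, where $\eta$ and $\epsilon_i$ are slowly varying sources. Let $\cP$ project onto spin 1/2, and let $\hat\Delta=M_0-M_0|_{J=1/2}$. The operators $H$ and $\delta M$ and the self-energy are rotational scalars, so at first order in $\epsilon_i$ every reducible line has spin 1/2. With $K=V-i\partial_t$ and $K_0=\cP K\cP$, the inverse propagator is
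\begin{equation}
\Gamma=K_0-\sum_a\int d\nu_a\,\cP A^{ja}\frac{1}{\omega+\hat\Delta+K}A^{ja}\cP.
\end{equation}
Now set
\begin{equation}
\rho=\frac{1}{\omega+\hat\Delta},\qquad \chi=\rho A^{ja}\cP,\qquad \zeta=V\chi-\chi\cP V\cP,
\end{equation}
so that $K\chi=\chi K_0+\zeta$. The indices $j$ and $a$ are summed in each product. Expansion to second order in $K$ gives
\begin{equation}
\Gamma=K_0-\int d\nu\left(\cP A\chi-\chi^\dagger K\chi+\chi^\dagger K\rho K\chi\right),
\end{equation}
where
\begin{align}
\chi^\dagger K\chi&=\tfrac12\{\chi^\dagger\chi,K_0\}+\tfrac12(\chi^\dagger\zeta+\zeta^\dagger\chi),\\
\chi^\dagger K\rho K\chi&=\zeta^\dagger\rho\zeta+K_0\chi^\dagger\rho\zeta+\zeta^\dagger\rho\chi K_0+K_0\chi^\dagger\rho\chi K_0.
\end{align}
The dagger does not conjugate $V$, which is regarded as Hermitian until the required flavor component is extracted. The third order in $K$ contributes at relative order $p^4$.

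The terms with $K_0$ at either end have the form $Z^\dagger K_0+K_0Z$, with
$Z=\int d\nu\,(\frac12\chi^\dagger\chi-\chi^\dagger\rho\zeta-\frac12\chi^\dagger\rho\chi K_0)$.
They are removed by the local field redefinition $B\to(1-Z)B$, which does not change on-shell amplitudes. What remains is $\Gamma=H_{\rm eff}-i\partial_t$, with
\begin{equation}
H_{\rm eff}=\cP V\cP-\sum_a\int d\nu_a\left[\cP A\chi-\frac12(\chi^\dagger\zeta+\zeta^\dagger\chi)+\zeta^\dagger\rho\,\zeta\right].\label{eq:heff}
\end{equation}
This expression includes wave function renormalization and is exact in $\Delta$. It extends the commutator expansion of Ref.~\cite{fmhjm} to two insertions.

Equation (\ref{eq:heff}) contains no derivatives of the sources. Its source-independent part is thus the physical mass matrix, and its parts linear in $\eta$ and $\epsilon_i$ are the on-shell matrices of the weak Hamiltonian and of the axial current, $W$ and $\hat A^{ic}$. The same elimination can be continued to higher orders, where by Eq.~(\ref{eq:dim}) it changes the term bilinear in the sources only at $\mathcal D\ge3$. Hence the pole graphs are
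\begin{equation}
\Pi^i=\sum_n\left[\frac{\hat A^{ic}_{fn}W_{ni}}{M_i-M_n}+\frac{W_{fn}\hat A^{ic}_{ni}}{M_f-M_n}\right],\label{eq:pole}
\end{equation}
with physical masses and couplings. The time component of the current, $\hat A^{ic}(p+p')^i/2M$ with $M$ the baryon mass, multiplies them by $1+k_0/2M$.

\subsection{The box graph}

The bilinear term comes entirely from $\zeta^\dagger\rho\zeta$. Define $\tilde A^{ja}=(\omega+\mathrm{ad}\,M_0)^{-1}A^{ja}$, where $\mathrm{ad}\,M_0(X)=[M_0,X]$, so that $\chi=\tilde A\cP$. The two relevant parts of $\zeta$ are
\begin{equation}
\zeta_H=[H,\tilde A]\cP,\qquad \zeta_A=[A^{ic},\tilde A]\cP+\tilde A(1-\cP)A^{ic}\cP.
\end{equation}
The last term drops out of $\zeta_H^\dagger\rho\zeta_A$, because $[\tilde A^{ja\dagger},H]\rho\tilde A^{ja}$ is a rotational scalar and commutes with $\cP$. The box contribution to $\bar\cJ^{ic}$ is therefore
\begin{equation}
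\cN^{ic}=-\sum_a\int d\nu_a\,\cP\left([\tilde A^{ja\dagger},A^{ic}]\,\rho\,[H,\tilde A^{ja}]+[\tilde A^{ja\dagger},H]\,\rho\,[A^{ic},\tilde A^{ja}]\right)\cP.\label{eq:box}
\end{equation}
The integrals are second divided differences of $I_a$. Their divergences are proportional to $\Delta$ and independent of $m_a$, and are absorbed in $C^{ic}$. For $\Delta\to0$ the result is finite,
\begin{equation}
\cN^{ic}=-\sum_a\frac{m_a}{16\pi f^2}\,\cP\left\{[H,A^{ja}],[A^{ic},A^{ja}]\right\}\cP.\label{eq:box0}
\end{equation}
For $N_c=3$, Eq.~(\ref{eq:box}) is reduced to flavor matrices in the Appendix, for arbitrary couplings and $\Delta$. For $\Delta\to0$ and the leading current $A^{ja}=2gG^{ja}$, which means $D=g$, $F=2g/3$, $\cC=-2g$ and $\mathcal{H}=-3g$, one finds
\begin{equation}
\langle B_f|\cN^{ic}|B_i\rangle\equiv\sigma^i\cN^P=-\sigma^i\frac{g^3}{16\pi f^2}\left(m_Kn_K+m_\eta n_\eta\right).\label{eq:np}
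\end{equation}
The coefficients are listed in Table \ref{t:n}.

\subsection{The rescattering graph}

Second-order perturbation theory with the one-meson vertices of Eqs.~(\ref{eq:hphi}) and (\ref{eq:jphi}) gives, after adding the two time orderings,
\begin{equation}
\cN^{0c}=-\frac{1}{f^2}\sum_a\int\frac{d^nl}{(2\pi)^n2\omega^2}\left\{[T^a,T^c],[T^a,H]\right\}=\sum_a\frac{m_a}{8\pi f^2}\left\{[T^a,T^c],[T^a,H]\right\}.\label{eq:resc}
\end{equation}
Both vertices conserve the baryon spin, so $\Delta$ does not appear. Only kaons contribute, since $m_\pi$ is negligible and $[T^8,T^c]=0$. Let $H_{kl}$ be the octet partners of $H=H_{23}$, with $[E_{kl},H_{mn}]=\delta_{lm}H_{kn}-\delta_{kn}H_{ml}$. Using
\begin{equation}
\sum_{a\in K}t^a\otimes t^a=\frac12\sum_{\alpha=1,2}\left(E_{\alpha3}\otimes E_{3\alpha}+E_{3\alpha}\otimes E_{\alpha3}\right),\label{eq:ksum}
\end{equation}
one obtains for any $N_c$
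\begin{equation}
\cN^0_{\pi^+}=\frac{\kappa}{2}\{E_{23},H_{21}\},\qquad \cN^0_{\pi^-}=\frac{\kappa}{2}\{E_{13},H_{22}-H_{33}\},\qquad \kappa=\frac{m_K}{8\pi f^2}.\label{eq:n0}
\end{equation}
The matrix elements for $N_c=3$ are given in Table \ref{t:n}.

\begin{table}[t]
\caption{\label{t:n}Tree-level $s$-wave amplitudes and coefficients of the rescattering and box graphs for $N_c=3$. The entries in the last two rows are to be divided by $\sqrt6$.}
\begin{ruledtabular}
\begin{tabular}{lcccc}
Process & $S_{\rm tree}$ & $\cN^0/\kappa$ & $n_K$ & $n_\eta$\\ \hline
$\Sigma^+\to n\pi^+$ & $0$ & $h_D+h_F$ & $\frac79h_D+\frac{25}{9}h_F-\frac{8}{27}h_C$ & $-\frac29h_D+\frac{14}{9}h_F-\frac{4}{27}h_C$\\[1mm]
$\Sigma^-\to n\pi^-$ & $h_F-h_D$ & $\frac12(h_D+3h_F)$ & $-\frac{29}{18}h_D+\frac{1}{18}h_F-\frac{16}{27}h_C$ & $\frac13h_D+h_F-\frac49h_C$\\[1mm]
$\Lambda\to p\pi^-$ & $h_D+3h_F$ & $\frac12(3h_F-7h_D)$ & $\frac56h_D-\frac{37}{6}h_F-\frac89h_C$ & $\frac13h_D-7h_F$\\[1mm]
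$\Xi^-\to\Lambda\pi^-$ & $h_D-3h_F$ & $\frac12(3h_F+7h_D)$ & $\frac32h_D+\frac{19}{2}h_F+\frac83h_C$ & $\frac{13}{3}h_D+\frac{17}{3}h_F+\frac89h_C$
\end{tabular}
\end{ruledtabular}
\end{table}

\subsection{The weak matrix elements}

Recoil changes each $p$-wave vertex by a factor $1+\omega/2M$ and adds $\mathbf{l}^2/2M$ to the energy denominator. Thus $I_a$ is replaced by
\begin{equation}
\bar I_a(x)=I_a(x)+\frac1M\int d\nu_a\left[\frac{\omega}{\omega+x}-\frac{\omega^2-m_a^2}{2(\omega+x)^2}\right]=I_a(x)+\frac{x^2-m_a^2}{2M}I_a'(x)+\text{const}.
\end{equation}
As a check, this substitution gives the known recoil term $g_A^3m_\pi^3/(8\pi f^2M)$ in the nucleon axial coupling \cite{km}. Analogous recoil and mass insertions occur in the hyperon vector form factors \cite{vil}.

The part of Eq.~(\ref{eq:heff}) linear in $H$ and the remaining graphs of item (1) in Sec.~\ref{sec:ward} now give, between spin-1/2 states,
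\begin{equation}
W=H+H_{\rm SB}+W^{\log}+W^M+W^C+W^\pi+\mathcal{O}(p^4).\label{eq:w}
\end{equation}
With sums over $j$ and $a$ understood,
\begin{align}
W^{\log}&=-\frac12\ell_a[T^a,[T^a,H]]-\frac12\left(A^{ja}\bar I_a'(\hat\Delta)[H,A^{ja}]+[A^{ja},H]\bar I_a'(\hat\Delta)A^{ja}\right),\label{eq:wlog}\\
W^M&=-\frac12\left([A^{ja},H]I_a''(\hat\Delta)[\delta M,A^{ja}]+[A^{ja},\delta M]I_a''(\hat\Delta)[H,A^{ja}]\right),\label{eq:wm}\\
W^C&=-C^{ja}I_a(\hat\Delta)A^{ja}-A^{ja}I_a(\hat\Delta)C^{ja}.\label{eq:wc}
\end{align}
The divergences are polynomials in $m_s$ and $\Delta$ of at most first degree in $m_s$, and renormalize $H$ and $H_{\rm SB}$. Without recoil, $[T^c,W^{\log}]$ is the loop correction of Ref.~\cite{fm19}, here summed to all orders in $\Delta$ for any $N_c$. For example, the $\eta$ terms with $p$-wave vertices in $\Sigma^-\to n\pi^-$ are $(h_F-h_D)[\frac98(D-F)^2I_\eta'(0)+\frac14\cC^2I_\eta'(\Delta)]$, in agreement with that reference.

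The last term of Eq.~(\ref{eq:w}) arises because $\mathcal{L}_\pi$ contains the kinetic mixing $\frac12h_\pi d^{ab}\partial_\mu\phi^a\partial^\mu\phi^b$, with $d^{ab}=\mathrm{Tr}(E_{23}\{t^a,t^b\})$. In terms of the free propagators $D_a$, the mixed propagator is $-h_\pi d^{ab}(m_a^2D_a-m_b^2D_b)/(m_a^2-m_b^2)$. Therefore
\begin{equation}
W^\pi=h_\pi\sum_{a,b}d^{ab}A^{ja}\,\frac{m_a^2I_a(\hat\Delta)-m_b^2I_b(\hat\Delta)}{m_a^2-m_b^2}\,A^{jb}.\label{eq:wpi}
\end{equation}
The quotient is $I_K$ for $K\pi$ mixing and $I_{K\eta}\equiv4I_\eta-3I_K$ for $K\eta$ mixing. Let $A_{kl}$ be the axial current with flavor matrix $E_{kl}$, and $(X\circ Y)_I=X^jI(\hat\Delta)Y^j+Y^jI(\hat\Delta)X^j$. The flavor sum gives
\begin{equation}
W^\pi=\frac{h_\pi}{4}\left[A_{21}\circ A_{13}+\frac12(A_{22}-A_{11})\circ A_{23}\right]_{I_K}-\frac{h_\pi}{24}\Big[(A_{11}+A_{22}-2A_{33})\circ A_{23}\Big]_{I_{K\eta}}.\label{eq:wpi2}
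\end{equation}
For $N_c=3$ this becomes
\begin{equation}
W^\pi_{fi}=\frac{h_\pi}{4}\left[3o_1I_K(0)+2o_1'I_K(\Delta)\right]-\frac{h_\pi}{24}\left[3o_2I_{K\eta}(0)+2o_2'I_{K\eta}(\Delta)\right],\label{eq:wpi3}
\end{equation}
with the coefficients of Table \ref{t:pi}.

\begin{table}[t]
\caption{\label{t:pi}Coefficients in Eq.~(\ref{eq:wpi3}). The entries for the two transitions involving $\Lambda$ are to be divided by $\sqrt6$.}
\begin{ruledtabular}
\begin{tabular}{lcccc}
Transition & $o_1$ & $o_1'$ & $o_2$ & $o_2'$\\ \hline
$\Sigma^+\to p$ & $-\frac56D^2-3DF+\frac52F^2$ & $-\frac53\cC^2$ & $(D-F)(D+3F)$ & $\cC^2$\\[1mm]
$\Lambda\to n$ & $\frac32(D^2-6DF-3F^2)$ & $-\frac32\cC^2$ & $3(D-F)(D+3F)$ & $0$\\[1mm]
$\Xi^0\to\Lambda$ & $\frac32(D^2+6DF-3F^2)$ & $3\cC^2$ & $3(D+F)(D-3F)$ & $-3\cC^2$\\[1mm]
$\Xi^-\to\Sigma^-$ & $-\frac56D^2+3DF+\frac52F^2$ & $-\frac16\cC^2$ & $(D+F)(D-3F)$ & $0$
\end{tabular}
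\end{ruledtabular}
\end{table}

Since $I_K(0)\propto m_K^3$, the $h_\pi$ graphs do not vanish for degenerate baryons. Only their logarithmic part is proportional to baryon mass differences, and that part provides an independent check. Replace $I_a$ by its linear term, $-\ell_a(M_n-M_{\rm ext})$, and resolve Eq.~(\ref{eq:wpi2}) by intermediate baryon $n$. In units of $h_\pi\ell_K/4$, the coefficients of the intermediate masses are then:
\begin{itemize}
\item $\frac83\cC^2$, $\frac{13}{9}\cC^2$ and $D^2+3DF$ for $M_\Delta$, $M_{\Sigma^*}$ and $M_\Lambda$ in $S(\Sigma^-n)$;
\item $3\cC^2$ and $-9D(D-F)$ for $M_{\Sigma^*}$ and $M_\Sigma$ in $\sqrt6\,S(\Lambda p)$;
\item $-3\cC^2$, $-\frac{16}{3}\cC^2$ and $-9D(D+F)$ for $M_{\Sigma^*}$, $M_{\Xi^*}$ and $M_\Sigma$ in $\sqrt6\,S(\Xi^-\Lambda)$.
\end{itemize}
All eight agree with the terms of order $m_s^2\ln m_s$ in the Appendix of Ref.~\cite{abd}.

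\subsection{Total amplitudes}

Collecting the contributions listed in Sec.~\ref{sec:ward} yields
\begin{subequations}\label{eq:total}
\begin{align}
S&=\langle B_f|[T^c,W]|B_i\rangle+(M_i-M_f)\langle B_f|C^{0c}+\cN^{0c}|B_i\rangle,\\
P\sigma^i&=\left(1+\frac{k_0}{2M}\right)\Pi^i+\langle B_f|C^{ic}+\cN^{ic}|B_i\rangle,
\end{align}
\end{subequations}
with errors of relative order $m_s^2$. The ingredients are given in Eqs.~(\ref{eq:pole}), (\ref{eq:box}), (\ref{eq:resc}) and (\ref{eq:w}). No counterterm beyond those of order $m_s$ is needed. The constants $C^{ja}$, including their octet-decuplet components, feed back into the $s$ wave through $W^C$.

For $N_c=3$ the commutator equals $0$, $W_{p\Sigma^+}$, $W_{n\Lambda}$ and $W_{\Lambda\Xi^0}$ for the four decays of Table \ref{t:n}. In particular, the first nonanalytic term in the $\Sigma^+\to n\pi^+$ $s$ wave is
\begin{equation}
S(\Sigma^+n)=(M_\Sigma-M_N)\left[C^0+(h_D+h_F)\frac{m_K}{8\pi f^2}\right].
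\end{equation}

Every term of order $m_s\ln m_s$ in Eq.~(\ref{eq:total}) is contained in $W$, $\hat A$ or the masses, and so cancels from the relations between the two waves. To exhibit one such relation, let $\delta_Y=M_Y-M_N$, and let $g_A$, $g_{\Sigma\Sigma}$ and $g_{\Lambda\Sigma}$ be the physical axial couplings, whose $SU(3)$ limits are $D+F$, $F$ and $\sqrt{2/3}\,D$. Isospin symmetry and Eq.~(\ref{eq:pole}) give
\begin{equation}
\Pi(\Sigma^+n)=(g_A-g_{\Sigma\Sigma})\frac{W_{p\Sigma^+}}{\delta_\Sigma}-g_{\Lambda\Sigma}\frac{W_{n\Lambda}}{\delta_\Lambda},\qquad
\Pi(\Sigma^-n)=g_{\Sigma\Sigma}\frac{W_{p\Sigma^+}}{\delta_\Sigma}-g_{\Lambda\Sigma}\frac{W_{n\Lambda}}{\delta_\Lambda}.
\end{equation}
Both $W$ and $g_{\Sigma\Sigma}$ can be eliminated, with the result
\begin{equation}
R\equiv\frac{P(\Sigma^+n)+P(\Sigma^-n)}{1+k_0/2M}-g_A\frac{S(\Sigma^-n)}{\delta_\Sigma}+2g_{\Lambda\Sigma}\frac{S(\Lambda p)}{\delta_\Lambda}=R_C+R_\cN+\mathcal{O}(m_s).\label{eq:sum}
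\end{equation}
Each term on the left is measurable and of order $1/m_s$. The relation $R=0$ is the current algebra prediction \cite{ca}. The correction is
\begin{equation}
R_\cN=\cN^P(\Sigma^+n)+\cN^P(\Sigma^-n)-g_A\cN^0(\Sigma^-n)+2g_{\Lambda\Sigma}\cN^0(\Lambda p),
\end{equation}
and $R_C$ is the same combination of the constants $C^\mu$. In the approximation of Eq.~(\ref{eq:np}),
\begin{equation}
R_\cN=-\frac{g\,m_K}{48\pi f^2}(19h_D+9h_F)-\frac{g^3}{16\pi f^2}\left[m_K\left(-\frac56h_D+\frac{17}{6}h_F-\frac89h_C\right)+m_\eta\left(\frac19h_D+\frac{23}{9}h_F-\frac{16}{27}h_C\right)\right].\label{eq:rn}
\end{equation}

\section{\label{sec:nc}Large-$N_c$ behavior}

An operator will be called of order $N_c$ if it is $N_c$ times a polynomial in the generators divided by $N_c$. The operators $T$, $A$, $H$, $C$, $M_0$ and $\delta M$ are of this type, and so is the commutator of any two of them. Since $f^2\propto N_c$, a single box graph is of order $N_c^3$.

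In Eq.~(\ref{eq:box}), however, $\rho X\cP=(\omega+\mathrm{ad}\,M_0)^{-1}(X)\cP$. Each order in $\Delta$ is therefore a product of just two nested commutators divided by $f^2$, which is of order $N_c$. Two powers of $N_c$ thus cancel to all orders in $\Delta$, and the box is no larger than the tree amplitude. The same count applies to $\cN^0$, $W^M$, $W^C$ and $W^\pi$.

The logarithms are smaller. At $\hat\Delta=0$, Eq.~(\ref{eq:wlog}) consists of double commutators divided by $f^2$. Every other term in it carries a factor $\hat\Delta$, which is $\mathcal{O}(1/N_c)$ for baryons of fixed spin. Thus $W^{\log}$ is suppressed by $1/N_c$ relative to $H$.

It remains to show that the new terms do not vanish in the limit. Keep the one-body part of each operator: $A^{ja}=2gG^{ja}$, $H=h_1E_{23}$, $\delta M=\delta\,E_{33}$ and $C^{ja}=c\,q^\dagger\sigma^j\{E_{23},t^a\}q$. On the symmetric representation, the $SU(6)$ identities \cite{djm95} give
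\begin{equation}
\sum_{k=1}^3\{\cG^j_{2k},\cG^j_{k3}\}=4(N_c+2)E_{23}-\sum_{k=1}^3\{E_{2k},E_{k3}\}.\label{eq:id}
\end{equation}
For baryons with fixed spin, isospin and strangeness, $E_{22}=N_c/2+\mathcal{O}(1)$, while $E_{21}$, $E_{33}$, $\cG_{33}$ and $\cG_{11}+\cG_{22}$ are $\mathcal{O}(1)$. Hence
\begin{equation}
\mathcal{O}\equiv\sum_{\alpha=1,2}\{\cG^j_{2\alpha},\cG^j_{\alpha3}\}\to3N_cE_{23}.
\end{equation}
With Eq.~(\ref{eq:ksum}), the leading parts of Eqs.~(\ref{eq:wm}), (\ref{eq:wc}), (\ref{eq:wpi2}) and (\ref{eq:n0}) are
\begin{equation}
W^M\to\frac{g^2h_1\delta\,m_K}{32\pi f^2}\,\mathcal{O},\qquad W^C\to-\frac{gc}{2}I_K(0)\,\mathcal{O},\qquad W^\pi\to\frac{g^2h_\pi}{4}I_K(0)\,\mathcal{O},\qquad \cN^0_{\pi^-}\to\frac{\kappa N_c}{2}h_1E_{13}.
\end{equation}
Since $S_{\rm tree}=h_1E_{13}$ and $M_i-M_f=\delta$, the $\pi^-$ amplitudes obey
\begin{equation}
\frac{S}{S_{\rm tree}}=1+(\text{analytic})+\frac{N_cm_K}{32\pi f^2}\left[(2+3g^2)\,\delta+g\,m_K^2\,\frac{gh_\pi-2c}{h_1}\right]+\mathcal{O}\left(\frac{m_s}{N_c},m_s^2\right).\label{eq:limit}
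\end{equation}
The factor $N_c/f^2$ stays finite. The leading nonanalytic correction at large $N_c$ is therefore of order $m_s^{3/2}$. If $1/N_c$ is counted as $\mathcal{O}(p)$, as in Ref.~\cite{goity}, it is of the same order as the logarithms retained in Ref.~\cite{fm19}.

\section{\label{sec:num}Numerical analysis}

There are more constants in Eq.~(\ref{eq:total}) than measured amplitudes, so no fit is attempted. The size of the calculable terms can nevertheless be read off the formulas. Table \ref{t:num} shows them for $\Delta=0$, $g=3/4$, $f=93$ MeV, $m_K=495$ MeV and $m_\eta^2=4m_K^2/3$. The weak couplings are the tree-level values $h_D=-0.55$ and $h_F=1.37$ \cite{abd}, with $h_C=-3(h_D+h_F)$. The data are the $|\Delta I|=1/2$ amplitudes extracted in Ref.~\cite{sal}.

\begin{table}[t]
\caption{\label{t:num}Measured amplitudes and three of the terms of order $m_s^{3/2}$, in units of $G_Fm_{\pi^+}^2$. The column with $W^\pi$ is for $h_\pi>0$ and changes sign with $h_\pi$.}
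\begin{ruledtabular}
\begin{tabular}{lrrrrr}
Process & $s_{\rm exp}$ & $(M_i-M_f)\cN^0$ & $[T^c,W^\pi]$ & $p_{\rm exp}$ & $|\mathbf{k}|\cN^P$\\ \hline
$\Sigma^+\to n\pi^+$ & $0.03$ & $0.47$ & $0$ & $1.83$ & $-0.63$\\
$\Sigma^-\to n\pi^-$ & $1.90$ & $1.03$ & $-6.8$ & $0.00$ & $-0.47$\\
$\Lambda\to p\pi^-$ & $1.40$ & $0.65$ & $-4.1$ & $0.61$ & $0.36$\\
$\Xi^-\to\Lambda\pi^-$ & $-2.05$ & $0.02$ & $7.0$ & $0.40$ & $-0.26$
\end{tabular}
\end{ruledtabular}
\end{table}

The rescattering and box terms are comparable to the measured amplitudes. The $h_\pi$ term is about three times larger than the three nonvanishing $s$ waves. It follows their flavor pattern closely, so most of it can be absorbed into $h_D$ and $h_F$. Its contribution to the Lee-Sugawara combination $\sqrt{3/2}\,s(\Sigma^-n)+s(\Lambda p)+2s(\Xi^-\Lambda)$, about $1.5$, cannot be absorbed in this way. Corrections of this size mean that the three-flavor expansion converges poorly at the physical $m_s$, and that the entries of the table are only indicative.

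The left-hand side of Eq.~(\ref{eq:sum}) is free of this uncertainty. With $g_A=1.27$, $g_{\Lambda\Sigma}=0.60$ \cite{dai}, $\delta_\Sigma=254$ MeV and $\delta_\Lambda=177$ MeV, its three terms are
\begin{equation}
R_{\rm exp}\simeq(8.8-9.5+9.5)\ \mathrm{GeV}^{-1}=8.8\ \mathrm{GeV}^{-1}.
\end{equation}
A 10\% change in $g_{\Lambda\Sigma}$ shifts this value by $1\ \mathrm{GeV}^{-1}$. A calculation with $H$, $H_{\rm SB}$ and the chiral logarithms, but without $C^\mu$, gives $R=0$ for all values of its weak parameters. This settles the question of Ref.~\cite{fm19} at the order of that paper: if masses and axial couplings take their physical values, no choice of the $h_n$ and of $H_{\rm SB}$ describes both waves.

Equation (\ref{eq:rn}) gives $R_\cN\simeq-6.4\ \mathrm{GeV}^{-1}$. This is of the size of the discrepancy but has the opposite sign. The difference has to come from $R_C$ or from higher orders, in line with the important role found for the resonances in Refs.~\cite{ley,b99r,sal}.

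\section{\label{sec:fin}Concluding remarks}

The $s$- and $p$-wave amplitudes were obtained through relative order $m_s^{3/2}$, for any $N_c$ and to all orders in $\Delta$. The Ward identity and the counting (\ref{eq:count}) reduced the problem to the weak matrix $W$ and two irreducible graphs. The large-$N_c$ cancellations in the box graph were made explicit by writing it as a product of commutators.

The new terms are of leading order in $1/N_c$, and they include an $m_K^3$ contribution of the weak meson vertex. The chiral logarithms cancel from the relations between the two waves, and the first nonanalytic corrections to those relations are fixed by lowest-order couplings.

The calculation does not resolve the conflict between the two waves, because the constants $C^\mu$ remain undetermined. At the physical quark masses their effect cannot be separated from that of $\cN^\mu$. The two depend differently on $m_s$, so Eq.~(\ref{eq:sum}) could be tested in lattice calculations at several strange quark masses.

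\appendix

\section{Reduction of baryon operators for $N_c=3$}

Octet states are traceless matrices with inner product $\mathrm{Tr}\,B'^\dagger B$:
\begin{equation}
p=E_{13},\quad n=E_{23},\quad \Sigma^+=E_{12},\quad \Sigma^-=E_{21},\quad \Xi^-=E_{31},\quad \Xi^0=E_{32},\quad \Lambda=\mathrm{diag}(1,1,-2)/\sqrt6.
\end{equation}
Decuplet states are cubic polynomials in $z_1,z_2,z_3$, on which $E_{kl}=z_k\partial/\partial z_l$. The monomial $z_1^az_2^bz_3^c$ has squared norm $a!\,b!\,c!$. For a flavor matrix $X$, the blocks $8\to8$, $8\to10$, $10\to8$ and $10\to10$ of the axial current are
\begin{equation}
\sigma^ja(X),\qquad \mathsf{S}^{j\dagger}u(X),\qquad \mathsf{S}^j\bar u(X),\qquad -\frac29\mathcal{H}J^jX.
\end{equation}
Here $\bar u(X)=u(X^\dagger)^\dagger$ and, with traces removed,
\begin{equation}
a(X)B=D\{X,B\}+F[X,B],\qquad u(E_{kl})E_{mn}=\frac{\cC}{\sqrt6}\,z_kz_m\epsilon_{lnr}z_r.
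\end{equation}
The spin transition matrices satisfy $\mathsf{S}^j\mathsf{S}^{k\dagger}=\frac23\delta^{jk}-\frac{i}{3}\epsilon^{jkl}\sigma^l$, so that
\begin{equation}
\sigma^j\sigma^j=3,\quad \mathsf{S}^j\mathsf{S}^{j\dagger}=2,\quad \sigma^j\sigma^i\sigma^j=-\sigma^i,\quad \sigma^j\mathsf{S}^i\mathsf{S}^{j\dagger}=\mathsf{S}^j\mathsf{S}^{i\dagger}\sigma^j=\tfrac43\sigma^i,\quad \mathsf{S}^jJ^i\mathsf{S}^{j\dagger}=\tfrac53\sigma^i.
\end{equation}
Table \ref{t:pi} follows by inserting these blocks into Eq.~(\ref{eq:wpi2}). For $SU(6)$ couplings, each of its rows satisfies the constraint imposed by Eq.~(\ref{eq:id}).

\subsection{The box graph for arbitrary couplings}

Let $a$, $u$, $\bar u$ denote the blocks for the loop meson $t^a$. Let $a_c$, $u_c$, $\bar u_c$ denote those for the emitted pion, and $E_c=T^c$. With the divided differences $I_a[x_1,x_2,x_3]=\int d\nu_a\prod_{r}(\omega+x_r)^{-1}$, Eq.~(\ref{eq:box}) becomes
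\begin{equation}
\cN^P=-\sum_a\left(I_a[0,0,0]\,n_0+I_a[0,0,\Delta]\,n_1+I_a[0,\Delta,\Delta]\,n_2+I_a[\Delta,\Delta,\Delta]\,n_3\right),
\end{equation}
where
\begin{align}
n_0&=-(a\,a_c+3a_c\,a)[H,a]-[a,H](a_c\,a+3a\,a_c),\\
n_1&=\tfrac43\left(\bar u\,u_c[H,a]+[a,H]\bar u_c\,u\right),\\
n_2&=\tfrac43\left(a\,\bar u_c[H,u]+[\bar u,H]u_c\,a\right),\\
n_3&=-\tfrac{10}{27}\mathcal{H}\left(\bar uE_c[H,u]+[\bar u,H]E_cu\right)-2\left(a_c\bar u[H,u]+[\bar u,H]u\,a_c\right).
\end{align}

\subsection{The box graph for the leading axial current}

For $A^{ja}=2gG^{ja}$ the commutator $[A^{ic},A^{ja}]$ is a one-body operator. Write $T^c=E_{\beta\gamma}$, $Y^j_{kl}=[H,\cG^j_{kl}]$, and $X\times Y=i\epsilon^{ijk}X^jY^k$. Between octet states, $X\times Y=\sigma^i[-2(XY)_8+\frac23(XY)_{10}]$, where the subscript gives the intermediate multiplet in the product of flavor blocks. Equations (\ref{eq:box0}) and (\ref{eq:ksum}) and $\sigma^i\sigma^j=\delta^{ij}+i\epsilon^{ijk}\sigma^k$ then give
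\begin{equation}
n_K=\tfrac12(r_1+r_2-r_3-r_4+r_5-r_6),\qquad n_\eta=\tfrac12(r_8-r_7),\label{eq:rr}
\end{equation}
with the products $r_m$ of Table \ref{t:r}. There $H$ acts on the octet as $xE_{23}B+yBE_{23}$ and on the decuplet as $wE_{23}$, so that $x=-h_D-h_F$, $y=h_F-h_D$ and $w=h_C/3$.

\begin{table}[h]
\caption{\label{t:r}Coefficients of $\sigma^i$ in the products of Eq.~(\ref{eq:rr}). The last two columns are to be divided by $\sqrt6$.}
\begin{ruledtabular}
\begin{tabular}{lcccc}
 & $\Sigma^+n$ & $\Sigma^-n$ & $\Lambda p$ & $\Xi^-\Lambda$\\ \hline
$r_1=\{Y^i_{3\gamma},E_{\beta3}\}$ & $(2y-8x)/3$ & $(y-8x)/3$ & $(10x-5y)/3$ & $(2y-25x)/3$\\
$r_2=Y_{3\gamma}\times\cG_{\beta3}$ & $(4y-2x)/3$ & $-2(x+y)/3$ & $2y$ & $4x$\\
$r_3=\cG_{\beta3}\times Y_{3\gamma}$ & $(10x+8w)/9$ & $(16w-10x)/9$ & $(4y+8w-16x)/3$ & $6x-8w$\\
$r_4=\{Y^i_{\beta3},E_{3\gamma}\}$ & $0$ & $-2(x+y)/3$ & $2(x+y)$ & $2(x+y)$\\
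$r_5=Y_{\beta3}\times\cG_{3\gamma}$ & $8(x-w)/9$ & $(28x+12y-16w)/9$ & $-(4x+12y+8w)/3$ & $8(2y+3w-x)/3$\\
$r_6=\cG_{3\gamma}\times Y_{\beta3}$ & $0$ & $0$ & $0$ & $-4(x+y)$\\
$r_7=Y_{33}\times\cG_{\beta\gamma}$ & $(4x-2y)/3$ & $(4x-2y)/3$ & $4y$ & $2(x-2y)/3$\\
$r_8=\cG_{\beta\gamma}\times Y_{33}$ & $(10y-8w)/9$ & $-8w/3$ & $(20x-10y)/3$ & $(16w-28x)/3$
\end{tabular}
\end{ruledtabular}
\end{table}

As an example, consider $r_3$ for $\Sigma^+\to n\pi^+$, with $\cC=-2$. The state $Y_{31}\Sigma^+$ has the octet component $\frac53xE_{22}-\frac13yE_{11}$ and the decuplet component $(\cC/\sqrt6)(2w+y)z_1z_2z_3$. The state $\cG_{32}n$ has the components $\mathrm{diag}(-\frac23,-\frac13,1)$ and $(\cC/\sqrt6)z_1z_2z_3$. The two overlaps are $(2y-5x)/9$ and $\frac23(2w+y)$, whence $r_3=(10x+8w)/9$.

The Jacobi identity requires $r_2+r_3+r_5+r_6=-2[H,\cG^i_{\beta\gamma}]$, which holds in every column. Substituting Table \ref{t:r} into Eq.~(\ref{eq:rr}) gives the last two columns of Table \ref{t:n}.

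\end{document}
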